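\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\pa}{\partial}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Quantum Integrable Hierarchy and Anomalies]{Quantum Integrable Hierarchy and Anomalies of Kodaira--Spencer Gravity}
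\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Maurer--Cartan theorem of He--Li--Tang--Yoo to the quantum master equation of BCOV theory on a curve, and we identify its anomalies. Every cohomological field theory gives an explicit solution at all loops. For an arbitrary Frobenius manifold, a one-loop solution obeying the string equation exists if and only if Getzler's equation is solvable. For a generically semisimple Frobenius manifold with Euler field, such a solution exists through $\ell$ loops if and only if Givental's correlators of genus at most $\ell$ have no poles. In particular, the theory of a finite Coxeter group can be quantized exactly when the group is simply laced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The genus zero correlators of a 2d topological field theory define a dispersionless integrable hierarchy. He, Li, Tang and Yoo \cite{HLTY} derived it from Kodaira--Spencer gravity (BCOV theory \cite{BCOV,CL}) on a curve, with fields valued in the state space $H$. They attach a local functional $I_0$ to a Frobenius manifold and prove that
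$$\delta I_0+\tfrac12\{I_0,I_0\}=0.$$
This equation is equivalent to the genus zero topological recursion relation, and the commuting Hamiltonians are read off from $I_0$. They ask for the quantum counterpart. In this paper we study the quantum master equation
$$\delta I+\tfrac12[I,I]_\hbar=0,\qquad I=I_0+\hbar I_1+\hbar^2I_2+\cdots,$$
in which the commutator of the Heisenberg vertex algebra replaces the Poisson bracket. We prove three results.
\begin{enumerate}
\item Every cohomological field theory (CohFT) gives an explicit solution at all loops, and this solution obeys the string equation (Theorem \ref{thm-A}).
\item For every Frobenius manifold, a one-loop solution obeying the string equation exists if and only if Getzler's genus one equation has a solution (Theorem \ref{thm-B}). Neither semisimplicity nor homogeneity is assumed.
\item For a generically semisimple Frobenius manifold with Euler field, an $\ell$-loop solution obeying the string equation exists if and only if Givental's correlators of genus at most $\ell$ have no poles (Theorem \ref{thm-C}). Nothing is assumed about the caustic.
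\end{enumerate}
It follows that the classical solution cannot always be quantized. The potential $\frac12(t^1)^2t^2+(t^2)^5$ is already anomalous, and so is that of every finite Coxeter group which is not simply laced. Outside the setting of (3) we do not obtain a criterion beyond one loop.

Let us describe the earlier work. For $H=\C$, the quantum theory on an elliptic curve was constructed by Costello--Li \cite{CL} and solved by Li \cite{Li}. Li and Wang \cite{LW} have announced a quantization on any compact Calabi--Yau manifold, with vertices given by integrals of theta forms over moduli of curves; see also \cite{Local}. The link with dispersive and quantum hierarchies for general $H$ was proposed in \cite{Li-review}. Buryak and Rossi \cite{BR} built commuting quantum Hamiltonians from any CohFT, using the splitting formulas \cite{BSSZ} for double ramification cycles. Our proof of (1) carries their method over to the full master equation, in which all descendant fields vary. Results (2) and (3) go in the opposite direction: they recover higher genus geometry from an arbitrary solution. The extension of Givental's theory across the caustic was studied in \cite{Hertling,Strachan,Janda}, and we use this work in the examples.

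Section 2 sets up the equation and lists the facts that we quote. Section 3 contains the proofs.

\medskip
\noindent\textbf{Conventions}:
\begin{itemize}
\item $H$ is a purely even complex vector space with basis $e=e_1,\dots,e_N$. It has a non-degenerate symmetric pairing $(-,-)$ with inverse matrix $g^{\alpha\beta}$.
\item $\OO=\C[[t^1,\dots,t^N]]$, and $\K$ is its field of fractions. Derivatives of tensors are taken in the flat coordinates $t^\alpha$.
\item Sums over moduli spaces $\M_{g,n}$ include stable pairs $(g,n)$ only, and $\pi$ denotes a forgetful map.
\end{itemize}

\section{Quantum BV formalism}

In this section we recall the input of $H$-valued BCOV theory and define its quantizations.

\subsection{Frobenius manifolds and cohomological field theories}\label{sec-frob}

A (formal) \emph{Frobenius manifold} is a series $F\in\OO$, starting with cubic terms, for which the product $(xy,w)=\pa_x\pa_y\pa_wF$ on $H\otimes\OO$ is associative with unit $e$.

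A \emph{CohFT} \cite{KM} consists of $S_n$-equivariant maps $\Omega_{g,n}\colon H^{\otimes n}\to H^{\mathrm{even}}(\M_{g,n})$. They factorize under the gluing maps, with $g^{\alpha\beta}$ inserted at the node, and satisfy $\Omega_{g,n+1}(\dots,e)=\pi^*\Omega_{g,n}$ and $\Omega_{0,3}(x,y,e)=(x,y)$. We say that $\Omega$ \emph{extends} $F$ if the integrals of $\Omega_{0,n}$ are the Taylor coefficients of $F$.

The genus zero classes always exist and are determined by $F$. Their integrals against $\psi$-classes form the descendant potential $\mathbf F_0$, a series in variables $b^\alpha_k$, $k\ge0$. Let $h_{k,\alpha}\in\OO$ be the restriction of $\pa\mathbf F_0/\pa b^\alpha_k$ to $b_0=t$, $b_{>0}=0$, and put $h_{-1,\alpha}=(e_\alpha,t)$. The topological recursion relation and the dilaton equation give
\begin{equation}\label{eq-TRR}
\pa_x\nabla h_{k,\alpha}=x\,\nabla h_{k-1,\alpha},\qquad h_{0,\alpha}=\pa_\alpha F,\qquad h_{1,1}=\sum_\alpha t^\alpha\pa_\alpha F-2F.
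\end{equation}

An \emph{Euler field} of charge $d$ is an affine vector field $E$, with diagonalizable linear part, that rescales the pairing with weight $2-d$ and satisfies $EF=(3-d)F$ up to quadratic terms \cite{Dubrovin}. We call $F$ \emph{generically semisimple} if the algebra $H\otimes\overline\K$ is semisimple. Assume that both properties hold. Then there are an orthonormal basis $\epsilon_i$ of $H\otimes\overline\K$ and canonical coordinates $u_i$ with
\begin{equation}\label{eq-can}
\epsilon_i\epsilon_j=\delta_{ij}c_i\epsilon_i,\qquad du_i=c_i(\epsilon_i,-),\qquad Eu_i=u_i,\qquad Ec_i=\tfrac d2c_i .
\end{equation}
Let $F^t(y)\in\OO[[y]]$ be $F(t+y)$ with its terms of degree at most two in $y$ removed. It is a semisimple Frobenius manifold over $\overline\K$, a field abstractly isomorphic to $\C$. By Givental and Teleman \cite{Givental,Teleman}, it extends to a unique homogeneous CohFT $\Omega^t$. By uniqueness $\Omega^t$ is defined over $\K$. It satisfies
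\begin{equation}\label{eq-Giv}
\frac{\pa\Omega^t_{g,n}}{\pa t^\alpha}=\pi_*\Omega^t_{g,n+1}(\dots,e_\alpha),\qquad
(\deg+\mathcal L_E)\,\Omega^t_{g,n}=\big((g-1)d+n\big)\Omega^t_{g,n},
\end{equation}
where $\deg$ is the complex cohomological degree. \emph{Givental's correlators} are
$$\int_{\M_{g,n}}\Omega^t_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\,\psi_1^{k_1}\cdots\psi_n^{k_n}\ \in\K,\qquad n\ge1 .$$
They can have poles along the caustic, where the product fails to be semisimple.

\subsection{Quantum master equation}

Following \cite{HLTY}, take even fields $b^\alpha_k(z)$ and odd fields $\eta^\alpha_k(z)$, $k\geq 0$. Let $\Xi$ be the space of local functionals $\oint A$, that is, densities modulo total derivatives. The classical data are
$$\delta b^\alpha_{k+1}=\pa_z\eta^\alpha_k,\qquad\delta b^\alpha_0=\delta\eta^\alpha_k=0,\qquad I_0=\sum_{k,\alpha}\oint\eta^\alpha_k\frac{\pa\mathbf F_0}{\pa b^\alpha_k}.$$

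We quantize by the operator product $b_0^\alpha(z)b_0^\beta(w)\sim\hbar g^{\alpha\beta}/(z-w)^2$, all other fields being central. For multi-indices $\alpha,r$ of length $m$, let $A_{\alpha,r}$ be the partial derivative of $A$ with respect to $\pa_z^{r_1}b_0^{\alpha_1},\dots,\pa_z^{r_m}b_0^{\alpha_m}$. By Wick's theorem, $-\hbar^{-1}$ times the commutator of zero modes is $[-,-]_\hbar=\sum_{m\ge1}\hbar^{m-1}\{-,-\}_m$, where
\begin{equation}\label{eq-Wick}
\Big\{\oint A,\oint A'\Big\}_m=\frac1{m!}\sum_{\alpha,\beta,r,s}(-1)^{|s|}\frac{\prod_jg^{\alpha_j\beta_j}(r_j+s_j+1)!}{(|r|+|s|+2m-1)!}\oint A_{\alpha,r}\,\pa_z^{|r|+|s|+2m-1}A'_{\beta,s}.
\end{equation}
This is a graded Lie bracket. Its first term $\{-,-\}=\{-,-\}_1$ is the Poisson bracket of \cite{HLTY}.

\begin{defn}
Let $1\le\ell\le\infty$. An \emph{$\ell$-loop quantization} of $F$ is a series $I=I_0+\sum_{g=1}^\ell\hbar^gI_g$, where $I_g\in\Xi$ is linear in the $\eta$'s and has $2g$ derivatives, such that
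\begin{equation}\label{QME}
\delta I+\tfrac12[I,I]_\hbar=0\mod\hbar^{\ell+1}.\tag{QME}
\end{equation}
It obeys the \emph{string equation} if for all $g\ge1$
$$\frac{\pa I_g}{\pa b^1_0}=\sum_{k,\alpha,r}\Big(\pa_z^rb^\alpha_{k+1}\frac{\pa}{\pa(\pa_z^rb^\alpha_k)}+\pa_z^r\eta^\alpha_{k+1}\frac{\pa}{\pa(\pa_z^r\eta^\alpha_k)}\Big)I_g .$$
\end{defn}

\begin{rmk}\label{rmk-degree}
Li \cite{Li} showed that the renormalized quantum master equation of a chiral theory takes this Maurer--Cartan form. Here we use it as the definition. At one loop the restrictions on $I_1$ cost nothing. Indeed, $\delta+\{I_0,-\}$ adds one $\eta$ and one derivative, so no other component of $I_1$ can help to cancel $\{I_0,I_0\}_2$.
\end{rmk}

In the \emph{stationary sector} one sets $b_{>0}=0$ and takes the $\eta$'s constant. We then write $b=b_0$. The term $\delta I$ drops out and $I$ becomes $\sum\eta^\alpha_kJ_{k,\alpha}$, so \eqref{QME} gives a quantum integrable hierarchy
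\begin{equation}\label{eq-comm}
[J_{k,\alpha},J_{l,\beta}]_\hbar=0,\qquad J_{k,\alpha}=\oint h_{k,\alpha}(b)+O(\hbar).
\end{equation}
The string equation gives $\pa_1J_{k,\alpha}=J_{k-1,\alpha}$, where $\pa_\alpha=\pa/\pa b^\alpha$ and $J_{-1,\alpha}=\oint(e_\alpha,b)$.

\subsection{Double ramification cycles}

For integers $a=(a_1,\dots,a_n)$ with sum zero, let $\DR_g(a)\in H^{2g}(\M_{g,n})$ be the double ramification cycle. We quote the following facts.
\begin{enumerate}
\item[(D1)] $\DR_g(a)$ is tautological \cite{JPPZ}, and it is a polynomial in $a$ of degree at most $2g$ \cite{Pixton,Spelier}. Also $\DR_0=1$.
\item[(D2)] $\DR_g(a,0)=\pi^*\DR_g(a)$. On a stratum with rational tails, $\DR_g$ restricts to the cycle $\DR_g$ of the genus $g$ component, the weights on each tail being added \cite{BSSZ}.
\item[(D3)] Forgetting $g$ markings of weights $a_1',\dots,a_g'$ pushes $\DR_g$ forward to $g!\prod_j(a_j')^2$ times the fundamental class \cite{BSSZ}.
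\item[(D4)] For a set $S$ of markings, let $a_S$ be the list of its weights and $\sigma_S$ their sum. If $a_1,a_2\ne0$, then \cite[Section 2]{BSSZ}
$$(a_1\psi_1-a_2\psi_2)\DR_g(a)=\sum\pm\frac{k_1\cdots k_m}{m!}\,\DR_{g_1}(a_S,-k)\boxtimes\DR_{g_2}(a_T,k).$$
The sum is over splittings $S\sqcup T$ of the markings that separate $1$ from $2$, over $g_1+g_2+m-1=g$, and over $k\in\Z_{>0}^m$, $m\geq 1$, with sum $\sigma_S$. The sign is $+$ exactly when $1\in S$, and $\boxtimes$ is the push-forward under the gluing of $m$ pairs of points.
\end{enumerate}

Let $D_g(a)$ be the homogeneous part of $\DR_g(a)$ of degree $2g$. It again satisfies (D2) and (D3).

\begin{lem}\label{lem-split}
Let $\Delta=\{x\in\mathbb R_{\ge0}^m:\sum x_j=1\}$, with measure $dx=dx_1\cdots dx_{m-1}$. As polynomials on the hyperplane $\sum a_i=0$,
\begin{multline}\label{eq-split}
(a_1\psi_1-a_2\psi_2)D_g(a)\\=\sum_{\substack{1\in S,\ 2\in T\\ g_1+g_2+m-1=g}}\frac{\sigma_S^{2m-1}}{m!}\int_\Delta x_1\cdots x_m\,D_{g_1}(a_S,-\sigma_Sx)\boxtimes D_{g_2}(a_T,\sigma_Sx)\,dx .
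\end{multline}
\end{lem}

\begin{proof}
Replace $a$ by $Ma$ in (D4), divide by $M^{2g+1}$, and let $M\to\infty$. The sums over $k$ become Riemann sums. The terms with $1\in S$ give the summands of \eqref{eq-split} with $\sigma_S>0$. After exchanging the two components, the other terms give those with $\sigma_S<0$, because $2m-1$ is odd. Thus \eqref{eq-split} holds on a Zariski dense set.
\end{proof}

\section{Quantum Integrable Hierarchy}

In this section we first solve the quantum master equation from a CohFT. We then determine what a solution forces on the Frobenius manifold, at one loop and at higher loops.

\subsection{Quantum integrable hierarchy via double ramification cycles}

Given a CohFT $\Omega$, define the polynomials
\begin{equation}\label{eq-vertex}
W_{g}^{k,\alpha}(a)=\int_{\M_{g,n}}D_g(a)\,\Omega_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\,\psi_1^{k_1}\cdots\psi_n^{k_n}
\end{equation}
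and the interaction
$$I_\Omega=\sum_{g\ge0,\,n\ge1}\frac{\hbar^g}{(n-1)!}\sum_{k,\alpha}\oint W_g^{k,\alpha}(\pa_{(1)},\dots,\pa_{(n)})\ \eta^{\alpha_1}_{k_1}b^{\alpha_2}_{k_2}\cdots b^{\alpha_n}_{k_n}.$$
Here $\pa_{(i)}$ is $\pa_z$ acting on the $i$-th factor. Changing $W$ by a multiple of $\sum a_i$ adds a total derivative, so $I_\Omega$ is well defined.

\begin{thm}\label{thm-A}
If a CohFT $\Omega$ extends $F$, then $I_\Omega$ is an $\infty$-loop quantization of $F$ obeying the string equation.
\end{thm}

\begin{proof}
Since $D_0=1$, the genus zero term is $I_0$. The genus $g$ term has $2g$ derivatives. The class $D_g(a,0)\,\Omega_{g,n+1}(\dots,e)$ is a pull-back, so the string equation follows from the usual one for $\psi$-classes.

A local functional is determined by its \emph{symbol}. To obtain it, polarize the functional, insert $e^{a_iz}$ in the $i$-th argument, and restrict the resulting polynomial to $\sum a_i=0$. Both terms of \eqref{QME} are quadratic in $\eta$. We compare their symbols on $\eta^{\alpha_1}_{k_1},\eta^{\alpha_2}_{k_2},b^{\alpha_3}_{k_3},\dots,b^{\alpha_n}_{k_n}$ at order $\hbar^g$.

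The differential replaces $b_{k+1}$ by $\pa_z\eta_k$, and the $\eta$'s anticommute. So the symbol of $\delta I_\Omega$ is the integral of the left side of \eqref{eq-split} against $\Omega_{g,n}\prod\psi_i^{k_i}$.

For the bracket we use Dirichlet's integral
$$\frac{\prod_j(r_j+s_j+1)!}{(|r|+|s|+2m-1)!}=\int_\Delta\prod_jx_j^{r_j+s_j+1}\,dx .$$
Let the arguments in $S$ enter the first factor of \eqref{eq-Wick}, and those in $T$ the second. Then $\pa_z$ acts on the second factor as $\sigma_T=-\sigma_S$. The sums over $r$ and $s$ give the $j$-th contracted leg momentum $-\sigma_Sx_j$ in the first factor and $\sigma_Sx_j$ in the second. The remaining weight is $-\sigma_S^{2m-1}x_1\cdots x_m\,dx/m!$.

The terms with $1\in S$ and those with $2\in S$ contribute equally, since exchanging the two factors reverses both the order of the $\eta$'s and the sign of $\sigma_S$. Now apply the factorization of $\Omega$ at the $m$ nodes. It shows that the symbol of $\frac12[I_\Omega,I_\Omega]_\hbar$ is minus the integral of the right side of \eqref{eq-split} against $\Omega_{g,n}\prod\psi_i^{k_i}$. The two symbols cancel.
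\end{proof}

The proof works over any extension field of $\C$. Modulo $\hbar^{\ell+1}$ it uses only the classes of genus at most $\ell$.

\begin{eg}[Dispersive hierarchy]
Up to normalization, the Hamiltonians $J_{k,\alpha}$ of $I_\Omega$ are the parts of top differential degree of the quantum Hamiltonians in \cite{BR}, at zero dispersion parameter. To restore that parameter, multiply $\Omega_{g,n}$ by the Hodge CohFT $\sum_j(\varepsilon^2/\hbar)^j\lambda_j$. Theorem \ref{thm-A} then gives a solution in $\Xi[[\hbar,\varepsilon^2]]$. At $\hbar=0$ it is a dispersive solution of the classical equation of \cite{HLTY}, and its stationary sector is Buryak's double ramification hierarchy \cite{Buryak}.
\end{eg}

\subsection{One-loop anomaly and Getzler's equation}

Let $C_x$ be multiplication by $x$. For constant vectors put
$$C_{x,y}=\pa_xC_y,\quad C_{x,y,w}=\pa_x\pa_yC_w,\quad\mu(x,y,w)=C_{x,y}w,\quad\mu(x,x,x,x)=C_{x,x,x}x,$$
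and extend $\OO$-multilinearly. These four tensors are symmetric, and they vanish when one argument is $e$. For $G\in\OO$ with differential $G'$ and Hessian $G''$, set
\begin{align*}
\Psi_G(x)={}&3G''(x^2,x^2)-4G''(x,x^3)-G'\big(\mu(x,x,x^2)\big)+2G'\big(x\mu(x,x,x)\big)\\
&+\tr\Big(\tfrac16C_{x,\mu(x,x,x)}+\tfrac1{24}C_{\mu(x,x,x,x)}-\tfrac14C_{x,x}^2\Big).
\end{align*}
\emph{Getzler's equation} is $\Psi_G=0$. It is the equation that Getzler's relation in $H^4(\M_{1,4})$ imposes on a genus one potential \cite{Getzler,DZ}.

\begin{thm}\label{thm-B}
Let $F$ be any Frobenius manifold.
\begin{enumerate}
\item If $F$ has a one-loop quantization, then some $G\in\OO$ satisfies $\Psi_G(x)+G''(e,x^4)=0$ for all $x$.
\item $F$ has a one-loop quantization obeying the string equation if and only if Getzler's equation has a solution in $\OO$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the one-loop equations.} We use only \eqref{eq-comm}. Put $p=\pa_zb$ and $q=\pa_z^2b$. A functional with two derivatives is uniquely $\oint a(p,p)$ with $a$ a symmetric tensor. A functional with three derivatives has a unique density that is the sum of a skew form in $p,q$ and a cubic form in $p$.

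Let $f=\sum_{k\ge-1}w^{k+1}h_{k,\alpha}$ and $\xi=\nabla f=e_\alpha+O(w)$. By \eqref{eq-TRR} we have $\pa_x\xi=w\,x\xi$. So the Hessian of $f$ is $P=wC_\xi$, and
\begin{align*}
\pa_pP&=wC_{p,\xi}+w^2C_{p\xi},\\
\pa_p^2P&=wC_{p,p,\xi}+w^2\big(2C_{p,p\xi}+C_{\mu(p,p,\xi)}\big)+w^3C_{p^2\xi}.
\end{align*}
Write the one-loop term of $\sum w^{k+1}J_{k,\alpha}$ as $\frac1{24}\oint a(p,p)$. As $\alpha$ varies, the vectors $\xi$ form a basis over $\OO[[w]]$. Hence there are tensors $A_j$, independent of $\alpha$, with
$$a=\sum_{j\ge1}w^jA_j(\xi;-,-).$$
Take a second copy $(\tilde f,v,\zeta,Q,\tilde a)$ of the data $(f,w,\xi,P,a)$.

The operator $\{-,\oint\tilde f\}$ is the derivative along the flow $\dot b=Qp$. Integrating by parts,
\begin{align*}
\Big\{\oint a(p,p),\oint\tilde f\Big\}&=\oint\Big(a(p,Qq)-a(Qp,q)+\Delta_Qa\Big),\\
\Delta_Qa&:=(\pa_{Qp}a)(p,p)-(\pa_pa)(p,Qp)+a\big(p,(\pa_pQ)p\big).
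\end{align*}
By \eqref{eq-Wick}, the double contraction is
$$\Big\{\oint f,\oint\tilde f\Big\}_2=\frac1{12}\oint\tr(P\,\pa_z^3Q)=\frac1{24}\oint\tr\big(\pa_z^2P\,\pa_zQ-\pa_zP\,\pa_z^2Q\big).$$
Here $\pa_zP=\pa_pP$ and $\pa_z^2P=\pa_p^2P+\pa_qP$. The skew and cubic parts of \eqref{eq-comm} at order $\hbar$ are therefore
\begin{gather}
a(p,Qq)-a(Qp,q)-\tilde a(p,Pq)+\tilde a(Pp,q)+\tr(\pa_qP\,\pa_pQ-\pa_pP\,\pa_qQ)=0,\label{eq-skew}\\
\Delta_Qa-\Delta_P\tilde a+\tr(\pa_p^2P\,\pa_pQ-\pa_pP\,\pa_p^2Q)=0.\label{eq-cubic}
\end{gather}
Once the derivatives of $\xi$ and $\zeta$ are eliminated, these equations are $\OO[[w,v]]$-bilinear in $\xi,\zeta$. So they hold for arbitrary vectors $\xi,\zeta$. We set $\xi=e$ and take the coefficient of $w^2v$.

Write $A=A_1$ and $U=A_2(e;-,-)$. Put $\theta(x)=U(x,e)$ and $B(x,y)=(\pa_x\theta)(y)$. Equation \eqref{eq-skew} with $q=e$ gives
$$U(p,\zeta)=\theta(p\zeta)-\tr C_{p,\zeta}.$$
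Equation \eqref{eq-cubic} gives
\begin{multline*}
A(\zeta p;p,p)-A(p;p,\zeta p)-A(\zeta;p,p^2)+(\pa_{\zeta p}U)(p,p)-(\pa_pU)(p,\zeta p)\\
+U\big(p,\mu(p,p,\zeta)\big)+\tr\big(2C_{p,p}C_{p,\zeta}-C_pC_{p,p,\zeta}\big)=0 .
\end{multline*}
Substituting for $U$, we obtain
\begin{equation}\label{eq-key}
A(\zeta p;p,p)-A(p;p,\zeta p)-A(\zeta;p,p^2)+B(\zeta p,p^2)-B(p,\zeta p^2)+\Theta(\zeta,p)=0,
\end{equation}
where
$$\Theta(\zeta,p)=\theta\big(p\mu(p,p,\zeta)\big)+\tr\big(2C_{p,p}C_{p,\zeta}-C_pC_{p,p,\zeta}-C_{p,\mu(p,p,\zeta)}\big).$$

\emph{Step 2: elimination of $A$.} For $\zeta=e$, equation \eqref{eq-key} reads $A(e;p,p^2)=0$. Expanding at $p=e$ to second order gives $A(e;-,-)=0$. Now put $p=e+y$ in \eqref{eq-key}. The part linear in $y$ is
\begin{multline}\label{eq-lin}
A(\zeta y;e,e)-A(y;e,\zeta)-A(\zeta;e,y)\\+B(\zeta y,e)-2B(e,\zeta y)+2B(\zeta,y)-B(y,\zeta)=0 .
\end{multline}
Antisymmetrizing in $\zeta,y$ shows that $B$ is symmetric. Hence $\theta=-24\,dG$ for some $G\in\OO$. The part quadratic in $y$ is then
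\begin{multline}\label{eq-quad}
2A(\zeta y;e,y)-A(y;y,\zeta)-A(y;e,\zeta y)-A(\zeta;y,y)-A(\zeta;e,y^2)\\
+B(\zeta,y^2)-B(e,\zeta y^2)+\theta\big(\mu(y,y,\zeta)\big)-\tr C_{y,y,\zeta}=0 .
\end{multline}

Fix $x$ and abbreviate
$$A_{kij}=A(x^k;x^i,x^j),\qquad B_{ij}=B(x^i,x^j),\qquad\nu=\theta\big(\mu(x,x,x^2)\big)-\tr C_{x,x,x^2}.$$
We use \eqref{eq-lin} at $(\zeta,y)=(x,x^3)$ and $(x^2,x^2)$, then \eqref{eq-quad} at $(x^2,x)$, then the polarization of \eqref{eq-quad} at $\zeta=x$ and $y=x,x^2$, and finally \eqref{eq-key} at $\zeta=p=x$:
\begin{align*}
A_{400}-A_{301}-A_{103}+B_{13}-B_{04}&=0,\\
A_{400}-2A_{202}+B_{22}-B_{04}&=0,\\
2A_{301}-A_{202}-A_{211}-A_{112}-A_{103}+B_{22}-B_{04}+\nu&=0,\\
2A_{301}+A_{202}-A_{211}-3A_{112}-3A_{103}+2B_{13}-2B_{04}+2\nu&=0,\\
A_{211}-2A_{112}+B_{22}-B_{13}+\Theta(x,x)&=0.
\end{align*}
Add these equations with coefficients $4,-4,5,-3,2$. All the $A$'s cancel, leaving
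\begin{equation}\label{eq-final}
3B_{22}-4B_{13}+B_{04}-\nu+2\Theta(x,x)=0 .
\end{equation}
Differentiating $\tr C_x^2=\tr C_{x^2}$ twice along a constant vector $x$ gives
$$2\tr\big(C_{x,x}^2+C_xC_{x,x,x}\big)=\tr\big(C_{x,x,x^2}+2C_{x,\mu(x,x,x)}+C_{\mu(x,x,x,x)}\big).$$
So the trace terms of \eqref{eq-final} add up to $\tr\big(6C_{x,x}^2-4C_{x,\mu(x,x,x)}-C_{\mu(x,x,x,x)}\big)$. Dividing \eqref{eq-final} by $-24$ now gives $\Psi_G(x)+G''(e,x^4)=0$, which is (1).

The string equation says that $\pa_ea=wa$, that is, $\pa_eA_j=0$. In that case $G''(e,-)=0$, and so $\Psi_G=0$.

\emph{Step 3: the converse.} Suppose that $\Psi_G=0$. We use Petersen's theorem \cite{Petersen}: the even cohomology of $\M_{1,n}$ is spanned by the classes of boundary strata, and the linear relations among them are spanned by pull-backs of the WDVV relation and of Getzler's relation, inserted at a vertex of a stable graph.

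To the push-forward of $1$ under the gluing map of a stable graph, assign the Feynman amplitude of the graph. It has Taylor coefficients of $F$ at genus zero vertices, those of $G$ at a genus one vertex, and $g^{\alpha\beta}$ on edges. The WDVV equation, Getzler's equation and their derivatives say that this assignment kills all the relations. By Poincar\'e duality it defines classes $\Omega_{1,n}$.

The CohFT axioms in genus at most one can be tested against strata. Factorization is then the multiplicativity of amplitudes. For the unit axiom, note that the part of $\Psi_G(e+y)$ linear in $y$ is $-4G''(e,y)$. Thus a leg labelled $e$ kills the amplitude unless it lies on a trivalent genus zero vertex, and then that vertex can be contracted. This is exactly the action of $\pi_*$ on strata. The proof of Theorem \ref{thm-A} now applies modulo $\hbar^2$.
\end{proof}

\subsection{Quantum potential}

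To reach higher loops we first put the Hamiltonians in a normal form. Let $\sD$ be the operator on functionals of $b$ that counts fields plus derivatives.

\begin{defn}
An \emph{$\ell$-loop quantum potential} for $F$ is a series $\FF=\oint F+\sum_{g=1}^\ell\hbar^g\FF_g$, where $\FF_g$ is a local functional of $b$ with $2g$ derivatives, such that
\begin{equation}\label{eq-qWDVV}
[\pa_\alpha\FF,\pa_\beta\FF]_\hbar=0,\qquad[\pa_\alpha\FF,(\sD-2)\FF]_\hbar=0\mod\hbar^{\ell+1}.
\end{equation}
\end{defn}

\begin{eg}\label{eg-DRpot}
For a CohFT $\Omega$, let $\FF_\Omega$ be the functional whose symbols are $\hbar^gW_g^{0,\alpha}(a)$. By (D2) and the dilaton equation, the Hamiltonians of $I_\Omega$ satisfy $J_{0,\alpha}=\pa_\alpha\FF_\Omega$ and $J_{1,1}=(\sD-2)\FF_\Omega$. So $\FF_\Omega$ is a quantum potential.
\end{eg}

Such a potential is a feature of double ramification hierarchies \cite{BDGR}. We show that it is present in every quantization that obeys the string equation. The gauge that we use is modelled on the normalization in \cite{BDGR} and on the standard form in \cite{DLYZ}.

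We allow densities to depend polynomially on $z$, regarded as a central field with $\pa_zz=1$. For densities independent of $z$ this only kills the constant functional. The operator
$$\sB=z\,\pa_1+\frac{\pa}{\pa(\pa_zb^1)}$$
generates the shift of $b^1$ by multiples of $z$, so it is a derivation of each bracket \eqref{eq-Wick}. Put $L=\frac12\oint z(b,b)$ and $h=\oint h_{1,1}$. For $X$ independent of $z$, formula \eqref{eq-Wick} gives
\begin{equation}\label{eq-inner}
\Big[X,\oint z(e_\alpha,b)\Big]_\hbar=\pa_\alpha X,\qquad[X,L]_\hbar=(\sD-1)X,\qquad\Big[X,\oint(b,b)\Big]_\hbar=0 .
\end{equation}
Moreover $\pa_1h=\frac12\oint(b,b)$ and $\sB h=L$.

Let $V_r$ be the space of functionals with $r$ derivatives that have a density free of $z$ and of the undifferentiated field $b^1$. For $r\ge1$ the last condition is equivalent to $\pa_1X=0$. Indeed, if $\pa_1A=\pa_zA'$, one subtracts $\pa_z\int A'db^1$ from $A$. We have maps $\sB\colon V_r\to V_{r-1}$ and $\sR=\{-,h\}\colon V_r\to V_{r+1}$.

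\begin{lem}\label{lem-sl2}
For $r\ge1$, the operators $\sB\sR$ and $\sB\sR+\sD+1$ are bijective on $V_r$. In particular $\sR$ is injective on $V_r$.
\end{lem}

\begin{proof}
By \eqref{eq-inner} we have $[\sB,\sR]=\sD-1$, and $\sB$ lowers $\sD$ by two. Hence
$$\sB^{j+1}\sR=\sR\sB^{j+1}+(j+1)\,\sB^j(\sD-1-j).$$
Since $\sB^{r+1}V_r=0$, the kernels of the powers of $\sB$ give a finite filtration of $V_r$. On $\ker\sB^{j+1}/\ker\sB^j$, with $0\le j\le r$, the operator $\sB\sR$ acts as $(j+1)(\sD-1-j)$. A nonzero functional with derivatives has at least two fields, so $\sD\ge r+2$. Both operators are therefore triangular with positive diagonal entries.
\end{proof}

\begin{prop}\label{prop-pot}
If a Frobenius manifold has an $\ell$-loop quantization obeying the string equation, then it has an $\ell$-loop quantum potential.
\end{prop}

\begin{proof}
We work modulo $\hbar^{\ell+1}$ and put $J=J_{1,1}$, $J_\alpha=J_{0,\alpha}$. By the string equation, the $g$-loop term of $J_\alpha$ lies in $V_{2g}$ for $g\geq1$. The difference $J_1-\frac12\oint(b,b)$ commutes with $J$. Its lowest term is killed by $\sR$, so the difference vanishes. As $\pa_1J=J_1$, the $g$-loop term of $J$ also lies in $V_{2g}$.

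For $Y\in V_{2g-1}$, the automorphism $\exp(\hbar^g[Y,-]_\hbar)$ preserves \eqref{eq-comm}, the string equation and the numbers of derivatives. It changes $J$ by $\hbar^g\sR Y+O(\hbar^{g+1})$. By Lemma \ref{lem-sl2} we can therefore arrange, order by order, that $\sB J=L$.

Write $\sB J_\alpha=\oint z(e_\alpha,b)+X_\alpha$ with $X_\alpha\in\prod_{g\ge1}\hbar^gV_{2g-1}$. Applying $\sB$ to $[J_\alpha,J]_\hbar=0$ and using \eqref{eq-inner} gives
$$-\pa_\alpha J+[X_\alpha,J]_\hbar+(\sD-1)J_\alpha=0 .$$
Applying $\sB$ once more gives $\sB[X_\alpha,J]_\hbar+(\sD+1)X_\alpha=0$. The lowest term of $X_\alpha$ is thus killed by $\sB\sR+\sD+1$, so $X_\alpha=0$.

We conclude that $\pa_\alpha J=(\sD-1)J_\alpha$. Put $\FF=(\sD-2)^{-1}J$. Then $J_\alpha=\pa_\alpha\FF$, and \eqref{eq-qWDVV} is part of \eqref{eq-comm}.
\end{proof}

\subsection{Higher loops and Givental's correlators}

In this subsection $F$ is generically semisimple and has an Euler field.

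We expand quantum potentials at the generic point. For $g\geq1$, let $\mathcal V_g$ be the $\C$-vector space of local functionals $K$ of a field $y$, with coefficients in $\K$ and with $2g$ derivatives, such that $\pa K/\pa t^\alpha=\pa K/\pa y^\alpha$. From now on $\pa_\alpha$ and $\sD$ refer to $y$, and we omit $\oint$ in front of $F^t$. Consider the equation
\begin{equation}\label{eq-W}
[\pa_\alpha\FF^t,(\sD-2)\FF^t]_\hbar=0,\qquad\FF^t=F^t+\sum_{g\ge1}\hbar^g\FF^t_g,\quad\FF^t_g\in\mathcal V_g .
\end{equation}
A quantum potential gives a solution $\FF^t_g=\FF_g(t+y)$ with coefficients in $\OO$. Indeed, the old operator $\sD$ is the new one plus $\sum t^\alpha\pa_\alpha$, and passing from $F(t+y)$ to $F^t$ changes both entries of the bracket by affine functionals, which are central. Another solution is $\FF_{\Omega^t}$, by Example \ref{eg-DRpot} and \eqref{eq-Giv}.

The Lie derivative $\mathcal L_E$ acts on $\mathcal V_g$, with $y$ regarded as a tangent vector. Define the \emph{weight operator} on $\mathcal V_g$ by
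$$\sw=\mathcal L_E+(2-d)g-(3-d).$$
With $g=0$ this formula gives $\sw F^t=0$. The bracket $\{-,-\}_m$ lowers eigenvalues of $\mathcal L_E$ by $(2-d)m$. Hence weights add in the $\hbar^g$-coefficient of \eqref{eq-W}, viewed as a covector in $\alpha$, up to a shift depending only on $g$. The solution $\FF_{\Omega^t}$ has weight zero by \eqref{eq-Giv}, since only the part of $\Omega^t_{g,n}$ of degree $2g-3+n$ enters it.

\begin{lem}\label{lem-rigid}
Let $Z_g\subset\mathcal V_g$ be the space of solutions of the linearized equation
\begin{equation}\label{eq-linW}
\{\pa_\alpha K,(\sD-2)F^t\}+\{\pa_\alpha F^t,(\sD-2)K\}=0,\qquad\alpha=1,\dots,N.
\end{equation}
Then $Z_g$ is finite-dimensional over $\C$, and the eigenvalues of $\sw$ on it are positive integers.
\end{lem}

\begin{proof}
Expand $F^t=F_3+F_4+\cdots$ and $K=K_n+K_{n+1}+\cdots$ by degree in $y$, with $K_n\ne0$. Then $n\ge2$ and $\pa_\alpha K_n=0$. So the symbol of $K_n$ vanishes on each hyperplane $a_j=0$. For $n\ge3$ these hyperplanes are distinct inside $\sum a_j=0$. Hence $n\le2g$ in all cases.

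Put $y_i=(\epsilon_i,y)$. By \eqref{eq-can},
$$F_3=\tfrac16\sum_ic_iy_i^3,\qquad\pa_\alpha F_3=\tfrac12\sum_i\frac{\pa u_i}{\pa t^\alpha}y_i^2 .$$
In degree $n$, equation \eqref{eq-linW} says that $\{\pa_\alpha F_3,K_n\}=0$. The symbol of $K_n$ on $y_{i_1},\dots,y_{i_n}$ is therefore killed by $\sum_ja_j\,du_{i_j}$. This is nonzero on $\sum a_j=0$ unless all the $i_j$ agree. So $K_n=\sum_iK^i(y_i)$.

We have $\pa_\alpha K_{n+1}=\pa K_n/\pa t^\alpha$ and $\pa_\alpha F_4=\pa F_3/\pa t^\alpha$. In degree $n+1$, equation \eqref{eq-linW} thus reads
$$\Big\{\frac{\pa K_n}{\pa t^\alpha},F_3\Big\}+(n+2g-2)\Big\{\frac{\pa F_3}{\pa t^\alpha},K_n\Big\}+(n+2g-1)\{\pa_\alpha F_3,K_{n+1}\}=0 .$$
Restrict it to fields along $\epsilon_i$. The flows of $F_3$, $K_n$ and $\pa_\alpha F_3$ preserve such fields. The last flow acts on them by translation, so the third term drops out. Derivatives of the frame do not contribute, because $(\epsilon_i,d\epsilon_i)=0$ and both $F_3$ and $K_n$ are diagonal. We get
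$$\Big\{c_i\frac{\pa K^i}{\pa t^\alpha}-(n+2g-2)\frac{\pa c_i}{\pa t^\alpha}K^i,\ \oint y_i^3\Big\}=0,$$
where the derivative now acts on the coefficients of $K^i$.

The first entry is invariant under constant shifts of $y_i$. It therefore vanishes, by Lemma \ref{lem-sl2} for the rank one potential $y_i^3/6$ over $\overline\K$. So $K^i$ is $c_i^{\,n+2g-2}$ times a functional of $y_i$ with coefficients in $\C$.

These leading terms form a finite-dimensional space. By \eqref{eq-can}, $\mathcal L_E$ acts on them as $n+(g-1)d$, so $\sw$ acts as $n+2g-3\ge1$. Filtering $Z_g$ by $n$ proves the lemma.
\end{proof}

\begin{thm}\label{thm-C}
Let $F$ be a generically semisimple Frobenius manifold with an Euler field, and let $1\le\ell\le\infty$. The following are equivalent.
\begin{enumerate}
\item $F$ has an $\ell$-loop quantization obeying the string equation.
\item $F$ has an $\ell$-loop quantum potential.
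\item All of Givental's correlators of genus at most $\ell$ lie in $\OO$.
\end{enumerate}
When they hold, the value of $I_{\Omega^t}$ modulo $\hbar^{\ell+1}$ at $t=0$ is such a quantization.
\end{thm}

\begin{proof}
All genera below are at most $\ell$. Proposition \ref{prop-pot} shows that (1) implies (2).

Assume (3). The tautological ring is spanned by strata decorated with $\psi$- and $\kappa$-classes. By factorization, and by trading $\kappa$-classes for extra markings labelled $e$, the integral of $\Omega^t_{g,n}$ against any tautological class is a polynomial in Givental's correlators. By (D1), the coefficients of $I_{\Omega^t}$ lie in $\OO$. Apply Theorem \ref{thm-A} over $\K$ and set $t=0$. This proves (1) and the last assertion.

Now assume (2), and let $\FF^t$ be the resulting solution of \eqref{eq-W} with coefficients in $\OO$. We deduce (3) in three steps. Let $W^{k,\alpha}_g$ denote the polynomials \eqref{eq-vertex} of $\Omega^t$.

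\emph{Step 1: the polynomials $W_g^{0,\alpha}$ have coefficients in $\OO$.} We claim that each $\FF^t_g$ is killed by a polynomial in $\sw$ with roots in $\Z_{\ge0}$. The $\hbar^g$-coefficient of \eqref{eq-W} equates the left side of \eqref{eq-linW}, for $K=\FF^t_g$, with a quadratic expression in terms of lower genus. By induction and the additivity of weights, a polynomial in $\sw$ with roots in $\Z_{\ge0}$ sends $\FF_g^t$ into $Z_g$. The claim follows from Lemma \ref{lem-rigid}.

Let $\FF^0_g$ be the component of $\FF^t_g$ of generalized weight zero. It is obtained by applying a polynomial in $\sw$, so its coefficients lie in $\OO$. As no negative weights occur, $F^t+\sum\hbar^g\FF^0_g$ again solves \eqref{eq-W}. If this solution differed from $\FF_{\Omega^t}$, the first difference would be a nonzero element of $Z_g$ of generalized weight zero. Lemma \ref{lem-rigid} rules this out. Hence $\FF_{\Omega^t}$ has coefficients in $\OO$.

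\emph{Step 2: all the polynomials $W^{k,\alpha}_g$ have coefficients in $\OO$.} For $n=1$ they vanish, since $D_g(0)=0$ for $g\geq1$. For $n\ge2$ we use induction on $|k|$, by the recursion of \cite{BR}. Add a marking $0$ with weight zero and label $e$. Apply \eqref{eq-split} to the markings $1$ and $0$, and integrate against $\Omega^t\,\psi_0\prod\psi_i^{k_i}$. By the dilaton equation, the left side is
$$(2g-2+n)\,a_1\,W_g^{(k_1+1,k_2,\dots,k_n),\alpha}(a).$$
On the right side, the dilaton equation removes the marking $0$, except on $\M_{0,3}$, where $\psi_0=0$. What remains is built from polynomials $W$ of total $\psi$-degree at most $|k|$. Dividing by $(2g-2+n)a_1$ completes the induction.

\emph{Step 3.} Let $\pi\colon\M_{g,n+g}\to\M_{g,n}$ forget $g$ markings labelled $e$. By (D3),
$$\int_{\M_{g,n+g}}D_g(a,a')\,\Omega^t_{g,n+g}\ \pi^*\prod_i\psi_i^{k_i}=g!\prod_j(a'_j)^2\int_{\M_{g,n}}\Omega^t_{g,n}\prod_i\psi_i^{k_i}.$$
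The class $\pi^*\prod\psi_i^{k_i}$ is a combination of $\psi$-monomials on $\M_{g,n+g}$ and on strata with rational tails. By (D2) and factorization, the left side is a combination of products of polynomials $W$. Its coefficients lie in $\OO$ by Step 2, and (3) follows.
\end{proof}

\subsection{Caustics and Coxeter groups}

We finish with two situations in which the criteria become explicit. In both, the one-loop anomaly is the only one.

\begin{cor}
Let $F$ be a convergent, generically semisimple Frobenius manifold with an Euler field. Suppose that at generic points of each component of the caustic, the underlying $F$-manifold has type $I_2(m)\times A_1^{N-2}$ for some $m\ge3$. For quantizations obeying the string equation, the following are equivalent: existence at one loop; existence at all loops; $m=3$ for every component.
\end{cor}

\begin{proof}
The correlator $\int\Omega^t_{1,1}$ is the differential of the $G$-function of \cite{DZ}. By \cite[Theorem 14.6]{Hertling}, it is regular along a component exactly when $m=3$. So Theorem \ref{thm-C} shows that existence at one loop forces $m=3$. If $m=3$ for every component, then $F$ extends to a CohFT by \cite[Theorem 3.4.1 and Section 3.6]{Janda}, and Theorem \ref{thm-A} applies.
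\end{proof}

\begin{cor}
Let $F$ be the polynomial Frobenius manifold of an irreducible finite Coxeter group \cite{Dubrovin}. In types $A$, $D$, $E$ it has a quantization at all loops. In every other type, no local functional $I_1$ solves \eqref{QME} modulo $\hbar^2$, with or without the string equation.
\end{cor}

\begin{proof}
In types $A$, $D$, $E$, a CohFT extending $F$ is constructed in \cite{FJR}.

Conversely, suppose that $I_1$ exists. By Remark \ref{rmk-degree} and Theorem \ref{thm-B}(1), the equation $\Psi_G(x)+G''(e,x^4)=0$ has a solution. This equation is homogeneous for $E$, so the weight zero part of $G$ also solves it. All coordinates have positive weight, so this part is constant, and $\Psi_0=0$. By Theorems \ref{thm-B}(2) and \ref{thm-C}, the form $\int\Omega^t_{1,1}$ is regular. Its value on $E$ therefore vanishes at the origin.

Let $m_j$ be the exponents and $\mathsf h$ the Coxeter number. By \cite{DZ}, that value is the constant
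$$\frac N{48}\Big(1-\frac2{\mathsf h}\Big)-\frac14\sum_j\Big(\frac{m_j}{\mathsf h}-\frac12\Big)^2 .$$
The table shows that it is nonzero in all the remaining types, in agreement with the poles found in \cite{Strachan}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $B_N$, $N\ge2$ & $F_4$ & $H_3$ & $H_4$ & $I_2(\mathsf h)$, $\mathsf h\ge4$\\
\hline
$12\sum(m_j-\mathsf h/2)^2$ & $4N(N^2-1)$ & $624$ & $384$ & $5088$ & $6(\mathsf h-2)^2$\\
\hline
$N\mathsf h(\mathsf h-2)$ & $4N^2(N-1)$ & $480$ & $240$ & $3360$ & $2\mathsf h(\mathsf h-2)$\\
\hline
\end{tabular}
\end{center}
\end{proof}

\end{document}
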